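\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Exact particle number fractionalization in a spin-orbit coupled Fermi gas
beyond the Dirac approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A kink in a one-dimensional spin-orbit coupled Fermi gas carries an irrational
particle number when the atomic kinetic energy $p^2/2m_a$ is neglected. We keep
this term and obtain three exact results. First, we solve the original scheme
for a step kink. Its particle number departs from the Goldstone-Wilczek value,
and its soliton is a resonance. Second, we give a potential localized at the
kink that makes the Jackiw-Rebbi mode an exact eigenstate for every profile.
The difference between the kink and antikink numbers is then topological at
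all temperatures, although the gas is gapless. Third, with one additional Raman
coupling a single kink carries exactly the Goldstone-Wilczek fraction, for any
profile and any ratio of the Dirac gap to the recoil energy. An ordinary
optical lattice gives an integer instead. In all three systems the
ground-state fraction is a sharp observable.
\end{abstract}

\maketitle

\section{Introduction}

Dirac fermions in a kink background can carry a fractional particle number
(FPN). The value $\pm\frac12$ was found by Jackiw and Rebbi \cite{JR} and has
its counterpart in polyacetylene \cite{SSH}. Goldstone and Wilczek showed that
a second mass term turns it into a continuously variable fraction, fixed by
the asymptotic values of the background \cite{GW,NS}. When measured with a
smooth sampling function, this fraction does not fluctuate \cite{sharp}.

Cold atoms offer a way to observe the effect. It was first proposed in an
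optical superlattice \cite{RDJ}, and the associated localized states have since
been seen with condensates \cite{exp}. Zhang \emph{et al.} \cite{Zhang} proposed
a continuum realization with a spin-orbit (SO) coupled Fermi gas, of the kind
produced by Raman lasers \cite{Raman}. They derived a tunable irrational FPN
after dropping the term $p^2/2m_a$, whose effect they estimated perturbatively.
This term is a singular perturbation, however. It bends the lower Dirac band
upward and creates two Fermi points, so the gas has no gap at the soliton
energy.

The same Hamiltonian describes Rashba nanowires. There, Ronetti \emph{et al.}
\cite{Ronetti} found no bound state in the partial gap of a sharp domain wall,
and obtained one below the entire continuum. The broadening of the Dirac state
by the quadratic term has also been noted in two dimensions \cite{res}. For
fully gapped systems, a relative translation of two periodic media is known to
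fix the fractional interface charge \cite{count,Plet,cont}. These works do not
give the FPN of the gas of Ref.~\cite{Zhang} at finite atomic mass.

Here we calculate that number, and we construct two modifications of the
scheme in which the Dirac physics holds exactly. The first uses a polynomial
relation between SO and Dirac Hamiltonians. Such relations are known for
uniform fields \cite{poly}, and particular traps with SO-induced bound states
in the continuum are also known \cite{KKT}. We extend the relation to every
kink and derive its FPN. The second modification adds a rotating field, which
was used in Ref.~\cite{KSL} to produce fractional end states in linearized
nanowire models. We show that it converts the Goldstone-Wilczek angle into an
exact translation. The main formula of Ref.~\cite{Zhang} then holds with no
correction from the kinetic term.

In Sec.~II we introduce the three Hamiltonians and calculate their FPN.
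Section~III treats the fluctuations in a measurement. In Sec.~IV we discuss
higher dimensions and the limits of the results.

\section{Simulation of FPN with the full kinetic energy}

We consider noninteracting atoms of mass $m_a$ with SO velocity $c$. We set
$\hbar=c=1$ and write $K=2m_a$. As an energy, $K=2m_ac^2$ is four times the
recoil energy. The Dirac Hamiltonian to be simulated is
\begin{equation}
D=\sigma_xp+M(x),\qquad M(x)=\Delta(x)\sigma_y-\Gamma\sigma_z .
\end{equation}
The profile $\Delta$ is bounded and equals $\pm\Delta_0$ for $\pm x>b$, with
$\Delta_0>0$. We define $m>0$ and $\theta\in(0,\pi)$ by
\begin{equation}
\Gamma=m\cos\theta,\qquad \Delta_0=m\sin\theta .
\end{equation}
The operator $D$ has the soliton eigenstate
\begin{equation}
\label{soliton}
\psi_{\rm s}(x)\propto e^{-\int_0^x\Delta}\,(0,1)^T
\end{equation}
with eigenvalue $\Gamma$. The FPN obtained from $D$ in Ref.~\cite{Zhang} is
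\begin{equation}
\label{N0}
\mathcal N_0=-\frac1\pi\arctan\frac{\Delta_0}{\Gamma}
\equiv-\frac\theta\pi\pmod 1 .
\end{equation}

\subsection{Realizing the Hamiltonians}

We study the three operators
\begin{align}
H_0&=p^2/K+D,\label{H0}\\
H_1&=H_0+[\Delta^2-\Delta_0^2+\Delta'\sigma_z]/K,\label{H1}\\
H_2&=H_0+WR(x),\qquad R(x)=\sigma_ze^{2iKx\sigma_x},\label{H2}
\end{align}
with $W>0$. The first is the model of Ref.~\cite{Zhang} with its kinetic term
restored. That term need not be small. For $^{40}$K and the recoil wave number
$10^7\,{\rm m}^{-1}$ quoted there, $K\approx3\times10^5\,{\rm s}^{-1}$, which is
comparable with the quoted $\Gamma\sim0.1$~MHz.

In a Raman-coupled gas $\sigma_x$ labels the two hyperfine states.
Conjugation by $e^{iKx\sigma_x/2}$ leads to the laboratory frame:
\begin{equation}
\label{lab}
H_2\to\frac{p^2}{K}-\frac K4+Me^{-iKx\sigma_x}+W\sigma_ze^{iKx\sigma_x}.
\end{equation}
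Thus $\Delta$ and $\Gamma$ are the quadratures of a Raman coupling that
transfers momentum $K$. The term $WR$ is a second, uniform Raman coupling with
the opposite momentum transfer. The addition in $H_1$ consists of a scalar light
shift and a local change of $\Gamma$, both confined to $|x|\le b$.

Let $\rho(x)$ be the density at chemical potential $\mu$, and let $n$ be its
mean far from the kink. The temperature is zero unless stated otherwise. The
FPN is
\begin{equation}
\label{def}
\mathcal N=\lim_{L\to\infty}\int f(x/L)\,[\rho(x)-n]\,dx .
\end{equation}
The window $f$ is smooth, has compact support, equals $1$ near the origin, and
is monotone on each half-line.

We write the Fermi projection as $P=-(2\pi i)^{-1}\int_CG_z\,dz$, where
$G_z=(H-z)^{-1}$. The contour $C$ runs from $\mu+i0$ to $\mu-i0$, passing
counterclockwise to the left of the spectrum.

In the gapless cases we need to exchange the limit (\ref{def}) with this
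integral. Away from the ends of $C$, the change in $\tr\,G_z(x,x)$ caused by
the kink decays exponentially. Near the ends it will be, for $|x|>b$, a finite
sum of terms $e^{-\beta|x|}$ with bounded coefficients, ${\rm Re}\,\beta\ge0$,
and $|\beta|$ bounded away from zero. Integration by parts gives
\begin{equation}
\label{dom}
\Big|\int_b^\infty f(x)e^{-\beta x}dx\Big|\le\frac2{|\beta|}
\end{equation}
for every monotone window. Dominated convergence then permits the exchange,
for any sequence of such windows tending pointwise to $1$.

\subsection{Fractional particle number in the original scheme}

For $|\mu|<m$, the lower band $k^2/K-\sqrt{k^2+m^2}$ of $H_0$ crosses $\mu$ at
two points. We take the step $\Delta=\Delta_0\,\sgn\,x$, which is the example
used in Ref.~\cite{Zhang}, and define $y(z)$ and $\tau(z)$ by
\begin{equation}
z=-\frac12\Big(y+\frac{m^2}{y}\Big),\qquad \tau=\sqrt{\frac{2y}{K}-1},
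\end{equation}
with $|y|>m$ and ${\rm Re}\,\tau>0$. At $z=\mu+i0$ this gives
$y=-\mu-i\sqrt{m^2-\mu^2}$. Our first result is
\begin{equation}
\label{step}
\begin{split}
\mathcal N&=-\frac1\pi\arg\mathcal D(\mu+i0),\\
\mathcal D(z)&=\frac{y^2-(\Gamma+\Delta_0/\tau)^2}{y^2-m^2}.
\end{split}
\end{equation}
It holds whenever $|\mu|<m$ and $\mathcal D(\mu+i0)\ne0$. The argument is
continued from $z=-\infty$ through the upper half-plane.

To derive it, write the decaying solutions for $x>0$ as
$e^{-\mathcal Kx}\psi(0)$. The matrix $\mathcal K$ must satisfy
\begin{equation}
-\mathcal K^2/K+i\sigma_x\mathcal K+\Delta_0\sigma_y-\Gamma\sigma_z=z .
\end{equation}
Comparison of the four Pauli components verifies the solution
\begin{equation}
\frac{2\mathcal K}{K}=\tau+i\sigma_x+\frac{\tau\Delta_0-\Gamma}{y}\sigma_y
-\frac{\Delta_0+\tau\Gamma}{y}\sigma_z .
\end{equation}
Its eigenvalues $\kappa$ obey $(z+\kappa^2/K)^2=m^2-\kappa^2$, so they cannot be
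imaginary when $z$ is off the bulk spectrum. They have positive real parts as
$z\to-\infty$, and hence for all nonreal $z$ by continuity. At $z=\mu\pm i0$,
one is real and one is imaginary, and neither vanishes.

The Hamiltonian commutes with $\psi(x)\to\sigma_z\psi(-x)$. The decaying matrix
solution with $\Psi_z(0)=1$ is therefore $e^{-\mathcal Kx}$ for $x>0$ and
$\sigma_ze^{\mathcal Kx}\sigma_z$ for $x<0$. The jump of its derivative gives
$(H_0-z)\Psi_z=\Lambda(z)\delta(x)$, with
\begin{equation}
\Lambda=\frac{\mathcal K+\sigma_z\mathcal K\sigma_z}{K}
=\tau-\frac{\Delta_0+\tau\Gamma}{y}\sigma_z .
\end{equation}
If $G^{\rm D}_z$ is the resolvent with a hard wall at the origin, then
\begin{equation}
\label{krein}
G_z(x,x')=G_z^{\rm D}(x,x')+\Psi_z(x)\Lambda^{-1}\Psi_{\bar z}(x')^\dagger .
\end{equation}
Pairing the equations for $\Psi_z$ and $\Psi_{\bar z'}$ and letting $z'\to z$
yields $d\Lambda/dz=-\int\Psi_{\bar z}^\dagger\Psi_z\,dx$. Hence
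\begin{equation}
\int\tr\,[G_z-G_z^{\rm D}](x,x)\,dx=-\frac{d}{dz}\ln\det\Lambda .
\end{equation}

We subtract the same identity for the uniform gas, which has $\Delta_0=0$ and
$\Gamma=m$. On each half-line the two hard-wall operators differ by a constant
spin rotation about the $x$ axis, so their densities cancel. The ratio of the
two determinants is $\mathcal D$. The exponents in Eq.~(\ref{krein}) are sums of
two eigenvalues of $\mathcal K$, so Eq.~(\ref{dom}) applies. Thus
$\mathcal N=(2\pi i)^{-1}\int_Cd\ln\mathcal D$, which is Eq.~(\ref{step}).

For $\mu=0$ and $\Gamma\ge0$ the result reads
\begin{equation}
\label{mu0}
\mathcal N=-\frac1\pi{\rm Arg}\bigg[m^2+
\bigg(\Gamma+\frac{i\Delta_0}{\sqrt{1+2im/K}}\bigg)^{2}\bigg].
\end{equation}
The principal value is the correct branch, because the bracket stays in the
upper half-plane as $\theta$ increases from $0$ to $\pi/2$. The limit
$K\to\infty$ recovers Eq.~(\ref{N0}). At $\Gamma=0$, in ordinary units,
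\begin{equation}
\mathcal N=-\frac1\pi\arctan\frac{m_ac^2}{\Delta_0}.
\end{equation}
For small $\Delta_0$ the deviation from $-\frac12$ is twice the estimate of
Ref.~\cite{Zhang}. At $\Delta_0=m_ac^2$ the kink carries $-\frac14$.

The soliton is the zero of $\mathcal D$ that tends to $z=\Gamma$ as
$K\to\infty$. Put $y=-me^{i\phi}$, so that $z=m\cos\phi$, and let $\eta=m/K$.
The zero satisfies
\begin{equation}
e^{i\phi}=\cos\theta+i\sin\theta\,(1+2\eta e^{i\phi})^{-1/2}.
\end{equation}
By the implicit function theorem,
$\phi=\theta-\eta\sin\theta+\frac12\eta^2\sin\theta\,(3e^{i\theta}+i\sin\theta)
+O(\eta^3)$. Therefore
\begin{equation}
\begin{split}
{\rm Re}\,z&=\Gamma+\Delta_0^2/K+O(K^{-2}),\\
{\rm Im}\,z&=-2\Delta_0^3/K^2+O(K^{-3}).
\end{split}
\end{equation}
The step soliton is thus a resonance, with leading decay rate $4\Delta_0^3/K^2$.

\subsection{An exact soliton in the gapless gas}

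Let $\Delta$ now be any continuously differentiable kink. Since
$D^2=p^2+\Delta^2+\Gamma^2+\Delta'\sigma_z$, Eq.~(\ref{H1}) is the operator
identity
\begin{equation}
\label{FD}
H_1=F(D),\qquad F(\lambda)=\lambda+\frac{\lambda^2-m^2}{K}.
\end{equation}
Every eigenfunction of $D$ is an eigenfunction of $H_1$. In particular, the
soliton (\ref{soliton}) is an exact bound state with energy
$\Gamma-\Delta_0^2/K$. For $m\le K/2$ this energy lies in $(-m,m)$, inside the
continuum.

For $|\mu|<m$ the equation $F(\lambda)=\mu$ has one root
$\lambda_1\in(-m,m)$ and one root $-\varepsilon_F<-m$. The occupied states are
those with $-\varepsilon_F<\lambda<\lambda_1$, and the Fermi momentum is
$k_F=(\varepsilon_F^2-m^2)^{1/2}$.

On the subspace $\sigma_z=s=\pm1$ we have $D^2=h_s+m^2$, where
\begin{equation}
h_s=p^2+\Delta^2-\Delta_0^2+s\Delta' .
\end{equation}
Let $t_s(k)$ be the transmission amplitude of $h_s$, and let $\delta_s(k)$ be
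its phase, with $\delta_s(\infty)=0$. Our second result is
\begin{equation}
\label{NF}
\mathcal N=-\frac1\pi\arctan\frac{\Delta_0\varepsilon_F}{\Gamma k_F}
+\frac{\delta_+(k_F)+\delta_-(k_F)}{2\pi}
\end{equation}
when $\Gamma\neq0$ and no level of $D$ lies between $0$ and $\lambda_1$.
Otherwise each such level changes $\mathcal N$ by one unit. The first term is
independent of the profile. The second is independent of $\Gamma$ at fixed
density $n=k_F/\pi$, and is the same for the kink and the antikink
$\Delta\to-\Delta$.

For the derivation, split an occupation function as
$w(\lambda)=w_e(\lambda^2)+\lambda w_o(\lambda^2)$. The operator
$Q=\sigma_xp+\Delta\sigma_y$ is off-diagonal in $\sigma_z$, whereas $D^2$ is
diagonal. Hence
\begin{equation}
\label{split}
\tr\,w(D)(x,x)=\sum_s\big[(w_e-s\Gamma w_o)(h_s+m^2)\big](x,x).
\end{equation}
For the indicator of $(-\varepsilon_F,0)$, the function on the right is
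$\frac12(1+s\Gamma/\varepsilon)$ for $h_s<k_F^2$ and zero otherwise, where
$\varepsilon=(h_s+m^2)^{1/2}$.

We use the standard identity \cite{Simon}
\begin{equation}
\Tr\,[(h_s-z)^{-1}-(p^2-z)^{-1}]=\frac{d}{dz}\ln t_s(\sqrt z).
\end{equation}
Outside $[-b,b]$ the diagonal of this resolvent difference is a reflected wave
proportional to $e^{2i\sqrt z|x|}$, so Eq.~(\ref{dom}) again applies. It follows
that
\begin{equation}
\label{cont}
\mathcal N=-\frac1{4\pi i}\sum_s\int
\Big(1+\frac{s\Gamma}{\sqrt{k^2+m^2}}\Big)\,d\ln t_s(k).
\end{equation}
Since $h_s\ge-\Delta_0^2$, the path can be taken from $k_F$ to $-k_F$, crossing
the imaginary axis between $i\Delta_0$ and $im$. The part without $\Gamma$ gives
the last term of Eq.~(\ref{NF}).

The operator $\partial_x+\Delta$ maps solutions of $h_-$ to solutions of $h_+$.
Comparing the incident and transmitted waves gives
\begin{equation}
\label{ratio}
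\frac{t_+(k)}{t_-(k)}=\frac{k-i\Delta_0}{k+i\Delta_0}.
\end{equation}
We insert this in Eq.~(\ref{cont}) and lower the path to the real axis, through
the pole at $i\Delta_0$. The part containing $\Gamma$ becomes
\begin{equation}
-\frac{\sgn\,\Gamma}{2}+\frac{\Gamma\Delta_0}{\pi}\int_0^{k_F}
\frac{dk}{(k^2+\Delta_0^2)\sqrt{k^2+m^2}} .
\end{equation}
The second term equals $\pi^{-1}\arctan(\Gamma k_F/\Delta_0\varepsilon_F)$,
which proves Eq.~(\ref{NF}). At $\Gamma=0$, Eq.~(\ref{split}) shows that the
first term of Eq.~(\ref{NF}) becomes $\mp\frac12$ for an empty or filled
soliton.

The profile-independent part can also be found at every temperature $T>0$ and
every $\mu$. Take $w(\lambda)=[1+e^{(F(\lambda)-\mu)/T}]^{-1}$. Reversing the kink
exchanges $h_+$ and $h_-$, so Eq.~(\ref{split}) gives
\begin{equation}
\mathcal N-\mathcal N_{\rm anti}
=2\Gamma\,\Tr\,[w_o(h_-+m^2)-w_o(h_++m^2)] .
\end{equation}
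By Eq.~(\ref{ratio}), $h_-$ has one more bound state than $h_+$, at
$-\Delta_0^2$, and $\delta_--\delta_+=2\arctan(\Delta_0/k)$. Krein's trace formula
for the smooth, rapidly decreasing function $w_o$ then yields
\begin{multline}
\label{NT}
\mathcal N-\mathcal N_{\rm anti}=w(\Gamma)-w(-\Gamma)\\
-\frac{2\Gamma\Delta_0}{\pi}\int_0^\infty
\frac{w(\varepsilon_k)-w(-\varepsilon_k)}{\varepsilon_k\,(k^2+\Delta_0^2)}\,dk ,
\end{multline}
with $\varepsilon_k=\sqrt{k^2+m^2}$. The spectral asymmetry used here is
familiar from the relativistic problem \cite{NS,Dunne}. Through
Eq.~(\ref{FD}) it gives a topological quantity for a gas with a Fermi surface,
at any value of $m/K$.

\subsection{An exact Goldstone-Wilczek number}

We now remove the profile dependence for a single kink as well. Far from the
kink, $H_2$ coincides with operators $B_\pm$ of period $d=\pi/K$. Suppose that
$\mu$ is not in the spectrum of $H_2$ and that the bulk holds one atom per
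period, $n=K/\pi$. Our main result is that
\begin{equation}
\label{main}
\mathcal N\equiv-\frac1\pi\arctan\frac{\Delta_0}{\Gamma}\pmod 1
\end{equation}
holds exactly. It requires no small parameter, and it remains true if any
bounded Hermitian matrix potential is added in $[-b,b]$.

The required bulk gap exists at every coupling strength. The asymptotic masses
are $M_\pm=-m\sigma_ze^{\pm i\theta\sigma_x}$. For $W=m$, the potential of $B_+$ in
Eq.~(\ref{lab}) is
\begin{equation}
-2m\sin(Kx-\theta/2)\,\sigma_ye^{i\theta\sigma_x/2}.
\end{equation}
The spin matrix is constant, with eigenvalues $\pm1$. So $B_+$ is the direct sum
of two isospectral Mathieu operators of period $2\pi/K$. Their first gap is
open for all $m>0$ \cite{Ince}, and the total density below it is $K/\pi$. The
gap persists whenever $|W-m|$ is less than half its width.

The proof of Eq.~(\ref{main}) rests on the unitary map
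\begin{equation}
(\mathcal T\psi)(x)=e^{-i\theta\sigma_x}\psi(x-a),\qquad a=\theta/K .
\end{equation}
The spin rotation sends $\sigma_ze^{i\varphi\sigma_x}$ to
$\sigma_ze^{i(\varphi+2\theta)\sigma_x}$, and so turns $M_-$ into $M_+$. It also
rotates $R$, but the translation undoes that rotation. Both operations commute
with $p^2/K+\sigma_xp$. Hence
\begin{equation}
\label{sym}
B_+=\mathcal TB_-\mathcal T^{-1},\qquad \rho_+(x)=\rho_-(x-a),
\end{equation}
where $\rho_\pm$ are the bulk densities. We now apply the counting argument of
Refs.~\cite{count,Plet}, including the estimates that it needs here.

Consider two operators $p^2/K+\sigma_xp+V$ with bounded $V$, on a line or a ring.
Suppose that both have a fixed gap around $\mu$ and that they agree on
$[x-r,x+r]$. Their densities then obey
\begin{equation}
\label{local}
|\rho(x)-\tilde\rho(x)|\le{\rm const}\times e^{-r/\xi}.
\end{equation}
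Indeed, on $C$ the resolvent kernels and their first derivatives decay
exponentially, by the Combes-Thomas estimate \cite{CT}. Let $\chi$ be a smooth
cutoff supported in the interval and equal to $1$ on its middle half. Then
$\tilde G_z\chi-\chi G_z=\tilde G_z[\chi,H]G_z$. The commutator is supported at
least $r/2$ away from $x$, and integration over $C$ gives Eq.~(\ref{local}).

The spectra of $B_\pm$ are contained in that of $H_2$, so Eq.~(\ref{local})
applies to these pairs. Let $A_\pm$ be the periodic primitives of $\rho_\pm-n$
with zero mean. As $x\to\pm\infty$,
\begin{equation}
\label{prim}
\int_0^x(\rho-n)\,dx'=N_\pm+A_\pm(x)+O(e^{-|x|/\xi})
\end{equation}
for some constants $N_\pm$. Integration by parts in Eq.~(\ref{def}) averages out
$A_\pm$ and gives $\mathcal N=N_+-N_-$.

Next close the interval $[-L/2,L/2]$ into a ring, with $L=jd+a$ and $j$ a large
integer. Impose $\psi(L/2)=e^{-i\theta\sigma_x}\psi(-L/2)$, and the same condition
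on $\psi'$. By Eq.~(\ref{sym}), the ring operator is the periodic bulk operator
across this seam. The ring thus contains only one defect.

The ring retains the gap. Let $g$ be the distance from $\mu$ to the spectrum of
$H_2$. Choose $\chi_1^2+\chi_2^2=1$ with derivatives $O(1/L)$, where $\chi_1$
vanishes near the seam and $\chi_2$ near the kink. A normalized ring eigenstate
with $|E-\mu|\le g$ satisfies
\begin{equation}
g\|\chi_i\psi\|\le|E-\mu|\,\|\chi_i\psi\|+O(1/L),\qquad i=1,2 .
\end{equation}
This forces $|E-\mu|\ge g-O(1/L)$.

We apply Eq.~(\ref{local}) to compare the ring with $H_2$ for $|x|\le L/4$, and
to compare both with the bulk for $|x|>L/4$. The number of atoms on the ring is
therefore
\begin{equation}
\int_{-L/2}^{L/2}\rho\,dx+o(1)=nL+\mathcal N+o(1).
\end{equation}
The periodic terms of Eq.~(\ref{prim}) have cancelled, because
$A_+(L/2)=A_-(L/2-a)=A_-(-L/2)$. The atom number and $njd$ are integers, so
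\begin{equation}
\label{na}
\mathcal N\equiv-na\pmod1 .
\end{equation}
Since $na=\theta/\pi$, this proves Eq.~(\ref{main}).

No fine tuning is involved. The proof allows any phase of the second coupling
and any Raman detuning proportional to $\sigma_x$. It also allows $K$ in $R$ to
be replaced by another wave number $K'$. Then $a=\theta/K'$ and $n=K'/\pi$, and
the product is unchanged, provided that the gap with one atom per period stays
open.

The way the gap is opened does matter. If $WR$ is replaced by a scalar periodic
potential, the spin rotation alone relates the two sides. Then $a=0$, and
Eq.~(\ref{na}) shows that $\mathcal N$ is an \emph{integer} in every gap. An
ordinary optical lattice screens the fraction completely.

We finally determine the integer in Eq.~(\ref{main}) and identify the soliton.
Let $\Delta$ be continuously differentiable, and let $e_1$ be the smallest
positive point of the spectrum of $|Q|$. The only spectral point of $D$ in
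$(-E_1,E_1)$, where $E_1=(\Gamma^2+e_1^2)^{1/2}$, is $\Gamma$. Fix $\mu\ne\Gamma$
with $|\mu|<\min(W,E_1)$. There is a finite $K_0$ such that, for all $K\ge K_0$,
\begin{equation}
\label{integer}
\mathcal N=\nu-\frac\theta\pi,\qquad
\nu=\begin{cases}0,&\mu<\Gamma,\\1,&\mu>\Gamma.\end{cases}
\end{equation}

To prove this, we first show that $H_2-\mu$ is invertible for large $K$ whenever
$|\mu|<W$ and $\mu$ is outside the spectrum of $D$. Put $q=\sigma_xp$ and
$V=M+WR-\mu$, so that $H_2-\mu=q(q+K)/K+V$. If
\begin{equation}
q\psi_1+V\psi=u,\qquad-(q+K)\psi_2+V\psi=u,
\end{equation}
with $\psi=\psi_1+\psi_2$, then $(H_2-\mu)\psi=u$. It suffices to solve this
system for every square-integrable $u$.

Let $S=e^{iKx\sigma_x}$, so that $R=S^\dagger\sigma_zS$. In the variables
$(\psi_1,S\psi_2)$ the operator of the system is
\begin{equation}
\begin{pmatrix}q+V&VS^\dagger\\ SV&-q+SVS^\dagger\end{pmatrix}
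=\mathbb D+Z,
\end{equation}
where
\begin{equation}
\begin{split}
\mathbb D&=(D-\mu)\oplus(-q+W\sigma_z-\mu),\\
Z&=\sum_{l=\pm1,\pm2}Z_l(x)e^{ilKx}.
\end{split}
\end{equation}
The matrices $Z_l$ and $Z_l'$ are bounded and independent of $K$. So are the
operators $\mathbb D^{-1}$ and $p\,\mathbb D^{-1}$. The identity
\begin{equation}
lK\,Z_le^{ilKx}=[p,Z_le^{ilKx}]+iZ_l'e^{ilKx}
\end{equation}
gives $\|\mathbb D^{-1}Z\mathbb D^{-1}\|=O(1/K)$. For large $K$ we thus have
$\|(Z\mathbb D^{-1})^2\|<1$, and $\mathbb D+Z$ is invertible. The bound is uniform
on compact sets of admissible parameters.

The bulk number per period is an integer. Comparison with the free gas at
chemical potentials $\mu\pm(m+W)$ shows that it is $1+O(1/K)$, and hence equal to
$1$. Equation~(\ref{main}) therefore applies. Along any path that keeps the gap
open, the density varies continuously and the errors in Eq.~(\ref{prim}) are
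uniform. So the integer $\mathcal N+\theta/\pi$ is constant along the path.

The set of $(\Gamma,\mu,W)$ with $-E_1<\mu<\Gamma$ and $W>|\mu|$ is path
connected, and it contains points with $\mu=0<\Gamma$. From such a point we scale
$\Delta$ to zero. The gap stays open, since $D^2\ge\Gamma^2$. At the end
$\mathcal N=0$ and $\theta=0$, so $\nu=0$. For $\Gamma<\mu<E_1$ the same
construction passes through $\mu=0>\Gamma$ and ends with $\mathcal N=0$ and
$\theta=\pi$, so $\nu=1$. This proves Eq.~(\ref{integer}).

If $|\Gamma|<W$, we can apply it at $\mu=\Gamma\pm\epsilon$ for small $\epsilon$.
The bulk density is the same at both points, and $\mathcal N$ differs by one.
For large $K$ there is therefore exactly one bound state within $\epsilon$ of
$\Gamma$, and it lies in a true spectral gap.

\section{Detection of the FPN}

Reference~\cite{Zhang} noted the difficulty of finding a fraction of an atom in
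the difference of two large densities. For $H_2$ no reference cloud is needed,
because $n=K/\pi$ is fixed by the lasers. From one image with atom positions
$x_i$, one forms
\begin{equation}
\hat{\mathcal N}_f=\sum_if(x_i)-n\int f\,dx .
\end{equation}
Its ground-state variance is $\Tr\,[Pf(1-P)f]$.

Let $\gamma$ be the distance between the filled and the empty one-particle
spectrum. The double commutator $[f,[H_2,f]]=2f'^2/K$ gives the sum-rule bound
\begin{equation}
{\rm Var}\,\hat{\mathcal N}_f\le\frac{\Tr\,P[f,[H_2,f]]}{2\gamma}
=\frac1{K\gamma}\int f'^2\rho\,dx .
\end{equation}
Choose $f=1$ for $|x|\le L$, falling linearly to zero at $|x|=2L$, with $L$ a
multiple of $d$. The ramps average $A_\pm$ exactly. Up to exponentially small
terms, and in ordinary units,
\begin{equation}
\label{var}
\langle\hat{\mathcal N}_f\rangle=\mathcal N,\qquad
{\rm Var}\,\hat{\mathcal N}_f\le\frac{2\hbar c}{\pi\gamma L}.
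\end{equation}
For $L=64\,\hbar c/\gamma$, the bound on the quantum noise of a single ideal
image is $0.1$ atom. If $\gamma$ equals the recoil energy, the weighted count in
this window is about $240$ atoms.

The numbers (\ref{step}) and (\ref{NF}) of the gapless gases are also sharp, if
one uses the logarithmic windows known from the rigidity of the free Fermi gas
\cite{Ghosh}. We start from
\begin{equation}
{\rm Var}\,\hat{\mathcal N}_f=\frac12\iint[f(x)-f(x')]^2\,
\|P(x,x')\|_{\rm HS}^2\,dx\,dx' .
\end{equation}
Near a Fermi point the resolvent kernel is bounded by a constant times
$e^{-\alpha|{\rm Im}\,z|\,|x-x'|}$, with $\alpha>0$.

For the step this follows from Eq.~(\ref{krein}). On each half-line,
$G_z^{\rm D}(x,x')=G^{\rm u}_z(x,x')-\Psi_z(x)G^{\rm u}_z(0,x')$, where $G^{\rm u}_z$
is the bulk resolvent. For $H_1$ it follows from
$(D-z)^{-1}=(D+z)(D^2-z^2)^{-1}$ and the expression of the resolvents of $h_s$
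through their scattering solutions. In both cases the real part of the
propagating exponent grows linearly in $|{\rm Im}\,z|$, because the Fermi velocity
is finite and nonzero. Integration along a contour that meets the real axis
vertically gives $\|P(x,x')\|\le{\rm const}/|x-x'|$.

Now take $f=1$ for $|x|\le L_1$, $f=0$ for $|x|\ge L_2$, and
$f=\ln(L_2/|x|)/\ln(L_2/L_1)$ in between. The double integral of
$[f(x)-f(x')]^2/(x-x')^2$ is $2\pi$ times the least Dirichlet energy of an
extension of $f$ to a half-plane. The radial extension has energy
$\pi/\ln(L_2/L_1)$. Hence
\begin{equation}
{\rm Var}\,\hat{\mathcal N}_f\le\frac{{\rm const}}{\ln(L_2/L_1)} .
\end{equation}
By Eq.~(\ref{dom}), the mean tends to $\mathcal N$ as $L_1\to\infty$. The
measured value therefore converges to $\mathcal N$ in mean square when $L_1$ and
$L_2/L_1$ both grow. This bound decreases much more slowly than
Eq.~(\ref{var}), which favors $H_2$ for an experiment.

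\section{Discussion and conclusion}

The identity (\ref{FD}) extends to any dimension. Let
$D=\bm\alpha\cdot\bm p+\Phi(\bm r)$, where the mass matrix $\Phi$ anticommutes
with the Dirac matrices $\alpha_j$. Then
\begin{equation}
F(D)=\frac{\bm p^2}{K}+\bm\alpha\cdot\bm p+\Phi
+\frac{\Phi^2-m^2-i\bm\alpha\cdot\nabla\Phi}{K}.
\end{equation}
This is an SO Hamiltonian with a local potential. The normalizable modes of
vortex and hedgehog masses \cite{JRossi,JR} are exact eigenstates of it, at any
atomic mass. We have not calculated the FPN in those cases.

Our results concern the two-component Hamiltonians (\ref{H0})--(\ref{H2}),
without a trap or interactions. Except for Eq.~(\ref{NT}), they are
ground-state results. The symmetry (\ref{sym}) also holds with contact
interactions, but we have not proved the locality estimate (\ref{local}) for the
interacting gas.

In conclusion, the kinetic term changes the FPN of a step kink in the scheme of
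Ref.~\cite{Zhang} to the value (\ref{step}) and gives its soliton a finite
lifetime. A local potential restores the soliton exactly and makes the
kink-antikink difference topological at all temperatures. A second Raman
coupling makes the irrational Goldstone-Wilczek fraction an exact and sharp
property of a single kink, even when the Dirac approximation fails.

\end{document}
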